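\documentclass{article}
\usepackage[margin=35mm]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eqdef}{\coloneqq}
\newcommand{\NI}{\overline{\mathbb N}_+}
\newcommand{\bft}{\mathbf t}
\newcommand{\bftau}{\boldsymbol{\tau}}
\newcommand{\teven}{\bft_{\mathsf e}}
\newcommand{\todd}{\bft_{\mathsf o}}
\newcommand{\tO}{\mathtt 0}
\newcommand{\tL}{\mathtt 1}
\newcommand{\digitsum}{\mathsf s}
\newcommand{\pref}{\mathfrak g}
\newcommand{\comp}{\mathfrak C}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\DeclareMathOperator{\e}{e}

\title{A short proof of the decomposition\\
of the sum-of-digits correlation measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

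\begin{document}
\maketitle

\begin{abstract}
Write $\digitsum(n)$ for the sum of the binary digits of $n$, and $\gamma_t$ for
the characteristic function of the differences
\[\digitsum(n+t)-\digitsum(n).\]
Sobolewski and Spiegelhofer decomposed $\gamma_t$ into \emph{components}, which
are sums over binary words with a given number of factors $\tL\tO$.
Where do these factors come from?
We show that two changes of basis turn the matrix product for $\gamma_t$ into a
product of the transfer matrices that count them.
This reduces the full theorem, with two independent variables and with infinite
blocks, to two identities between $2\times2$ matrices.
\end{abstract}

\section{Introduction}

This note is concerned with the \emph{binary sum of digits} $\digitsum(n)$, and
with its change when a fixed integer $t\ge0$ is added to $n$.
By Legendre's formula, this change is
\[
\digitsum(n+t)-\digitsum(n)=\digitsum(t)-\nu_2\biggl(\!\binom{n+t}t\!\biggr),
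\]
where $\nu_2$ is the $2$-adic valuation.
Its distribution therefore also describes the powers of two dividing the entries
in a column of Pascal's triangle.

\begin{definition}
For integers $t\ge0$ and $j$, let $\mu_t(j)$ be the asymptotic density of the
set $\{n\ge0:\digitsum(n+t)-\digitsum(n)=j\}$, and put
\[
\gamma_t(\vartheta)\eqdef\sum_{j\in\mathbb Z}\mu_t(j)\exp(ij\vartheta).
\]
\end{definition}

These densities exist (B\'esineau~\cite{Besineau1972}), and they form a
probability measure on $\mathbb Z$.
Much of the work on this measure was prompted by \emph{Cusick's conjecture},
which asserts that $\sum_{j\ge0}\mu_t(j)>1/2$.
Drmota, Kauers, and Spiegelhofer~\cite{DKS2016} proved the inequality for almost
all $t$, and Spiegelhofer and Wallner~\cite{SW2023} for all $t$ having
sufficiently many blocks of $\tL$s.
A recent preprint by Cheng~\cite{Cheng2026} gives a proof for every $t$, building
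on the stopped random walks of Tar\l owski~\cite{Tarlowski2026}.

While the conjecture was open, Sobolewski and
Spiegelhofer~\cite[Theorem~4]{SS2024} found an explicit formula for $\gamma_t$ in
terms of the block lengths of $t$. It is restated as Theorem~\ref{thm_main} below.
Their proof~\cite[Section~4]{SS2024} writes the contribution of each pair of
blocks as a combination of four matrices, and tabulates the sixteen products of
two of these. A longer product is then described by a matrix, a sign, and an
exponent, and a formula for each of the three is proved by induction from the
table.
We know of no other proof: the papers~\cite{Cheng2026,Tarlowski2026} cite the
result, but follow a different route.
(Our references and comparisons are to the arXiv version of~\cite{SS2024}.)

In the present note, the table and the three inductions are replaced by the two
identities~\eqref{eqn_key}. After these, the formula is obtained by writing out a
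matrix product.
The theorem and its setting are due to Sobolewski and Spiegelhofer, and the
representation of $\gamma_t$ by matrices can be found in Morgenbesser and
Spiegelhofer~\cite{MS2012}.
Reading a matrix product as a sum over words is the classical
\emph{transfer-matrix method} (see Kramers and Wannier~\cite{KW1941}, and
Stanley~\cite[Section~4.7]{Stanley2012}).
Our contribution is the choice of two bases in which this method gives the
theorem at once. The proof relies on no result from the literature.

\section{Preliminaries and notation}\label{sec_preliminaries}

We keep the notation of~\cite{SS2024}; in particular, $\e(\vartheta)=\exp(i\vartheta)$.
Let $\alpha$ and $\beta$ be independent variables. Working in the field
$\mathbb Q(\alpha,\beta)$, we set
\[
A_0\eqdef\mat{1&0\\ \alpha&\beta},\qquad
A_1\eqdef\mat{\alpha&\beta\\0&1},\qquad
a\eqdef\frac{\alpha}{1-\beta},\qquad
b\eqdef\frac{\beta}{1-\alpha}.
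\]
Summation of a finite geometric series gives
\begin{equation}\label{eqn_powers}
A_1^k=\mat{\alpha^k&b(1-\alpha^k)\\0&1},\qquad
A_0^\ell=\mat{1&0\\a(1-\beta^\ell)&\beta^\ell}.
\end{equation}

\subsection{Infinite blocks}
Let $\NI\eqdef\{1,2,\ldots\}\cup\{\infty\}$.
With the convention $\alpha^\infty=\beta^\infty=0$, we use~\eqref{eqn_powers} as
the definition of $A_1^\infty$ and $A_0^\infty$; this agrees with~\cite{SS2024}.
For an \emph{extended binary expansion}
$\bft=(k_0,\ell_0,\ldots,k_{N-1},\ell_{N-1})\in\NI^{2N}$, define
\begin{equation}\label{eqn_gamma_def}
M(\bft)\eqdef A_1^{k_0}A_0^{\ell_0}\cdots A_1^{k_{N-1}}A_0^{\ell_{N-1}},
\qquad
\gamma_{\bft}(\alpha,\beta)\eqdef\mat{1&0}M(\bft)\mat{1\\0}.
\end{equation}

\subsection{The sum-of-digits case}
The following connection to digit sums is needed only for
Corollary~\ref{cor_digits}.
Take $\alpha=\e(\vartheta)/2$ and $\beta=\e(-\vartheta)/2$.
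It is known~\cite{Besineau1972,DKS2016} that the values
$\gamma_t=\gamma_t(\vartheta)$ satisfy
\[
\gamma_0=1,\qquad\gamma_{2t}=\gamma_t,\qquad
\gamma_{2t+1}=\alpha\gamma_t+\beta\gamma_{t+1}\qquad(t\ge0).
\]
For the columns $v_t=(\gamma_t,\gamma_{t+1})^{\mathsf T}$ this yields
$v_{2t}=A_0v_t$ and $v_{2t+1}=A_1v_t$, while
$v_0=(1,a)^{\mathsf T}=A_0^\infty(1,0)^{\mathsf T}$.
Hence, if the odd integer $t$ has the binary expansion
$\tL^{k_{N-1}}\tO^{\ell_{N-2}}\cdots\tO^{\ell_0}\tL^{k_0}$, then
\begin{equation}\label{eqn_specialization}
\gamma_t(\vartheta)
=\gamma_{\bft}\biggl(\frac{\e(\vartheta)}2,\frac{\e(-\vartheta)}2\biggr)
\quad\mbox{for}\quad
\bft=(k_0,\ell_0,\ldots,k_{N-1},\infty).
\end{equation}

\section{Main theorem}\label{sec_main}

Given $\bft\in\NI^{2N}$, we separate the two kinds of blocks by writing
\[
\teven\eqdef(k_0,0,\ldots,k_{N-1},0),\qquad
\todd\eqdef(0,\ell_0,\ldots,0,\ell_{N-1}).
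\]
For a word $\bftau=\tau_0\cdots\tau_{2N-1}\in\{\tO,\tL\}^{2N}$, let
$\lvert\bftau\rvert_{\tL}$ be the number of its letters $\tL$, and
$\lvert\bftau\rvert_{\tL\tO}$ the number of indices $j<2N-1$ with
$\tau_j\tau_{j+1}=\tL\tO$.
The inner products $\bftau\cdot\teven$ and $\bftau\cdot\todd$ are formed with
$0\cdot\infty=0$, and may be infinite.

\begin{theorem}[Sobolewski and Spiegelhofer]\label{thm_main}
For every integer $N\ge1$ and every $\bft\in\NI^{2N}$,
\begin{equation}\label{eqn_main}
\gamma_{\bft}(\alpha,\beta)
=\sum_{0\le n\le N}(-1)^n\pref_{N,n}(\alpha,\beta)\,\comp_{N,n}(\alpha,\beta),
\end{equation}
where
\begin{align*}
\pref_{N,n}(\alpha,\beta)&\eqdef
(\alpha\beta)^{N-n}\frac{(1-\alpha-\beta)^n}{((1-\alpha)(1-\beta))^N},\\
\comp_{N,n}(\alpha,\beta)&\eqdef
\sum_{\substack{\bftau\in\{\tO,\tL\}^{2N}\\ \lvert\bftau\rvert_{\tL\tO}=n}}
(-1)^{\lvert\bftau\rvert_{\tL}}\alpha^{\bftau\cdot\teven}\beta^{\bftau\cdot\todd}.
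\end{align*}
\end{theorem}

Both sides of~\eqref{eqn_main} become polynomials on multiplication by
$((1-\alpha)(1-\beta))^N$.
Once the identity is proved in $\mathbb Q(\alpha,\beta)$, it therefore holds for
formal power series, and for all complex $\alpha,\beta\ne1$.
In particular, we may apply it to~\eqref{eqn_specialization}, where
$\alpha\beta=1/4$ and $\alpha+\beta=\cos\vartheta$. This
recovers~\cite[Corollary~5]{SS2024}.

\begin{corollary}\label{cor_digits}
If $t$ and $\bft$ are related as in~\eqref{eqn_specialization}, then
\[
\gamma_t(\vartheta)=\sum_{0\le n\le N}(-1)^n
\frac{(4-4\cos\vartheta)^n}{(5-4\cos\vartheta)^N}\,
\comp_{N,n}\biggl(\frac{\e(\vartheta)}2,\frac{\e(-\vartheta)}2\biggr).
\]
\end{corollary}

\subsection{Remarks}
The following comments motivate the proof, but are not used in it.
\begin{enumerate}
\item (Two bases).
The eigenvalues of $A_1$ are $1,\alpha$, and those of $A_0$ are $1,\beta$.
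We treat each block in a basis of left eigenvectors of its own matrix.
These vectors are the rows of the matrices $P$ (for $A_1$) and $Q$ (for $A_0$)
below, scaled so that their sums are $(1,0)$ and $(0,1)$, respectively.
The letter $\tau_j$ records which eigenvector is chosen in block $j$.

\item (The factor $\tL\tO$).
Between consecutive blocks we have to change the basis. In both directions, the
change is given by a multiple of the same matrix
$\bigl(\begin{smallmatrix}1&1\\-z&-1\end{smallmatrix}\bigr)$, with $z$ as
in~\eqref{eqn_z}. Its only entry different from $\pm1$ stands in position
$(\tL,\tO)$.
This accounts for the quantity $\lvert\bftau\rvert_{\tL\tO}$, whose appearance is
described as a surprise in~\cite[Section~3.1]{SS2024}.

\item (The original proof).
The eigenvectors are implicit in~\cite{SS2024}.
Up to a common scalar, the four matrices used there are the products of a spectral
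projection of $A_1$ with one of $A_0$. These projections have rank one, which is
why a product of two of the four matrices is again a multiple of one of them.
\end{enumerate}

\section{Proof of Theorem~\ref{thm_main}}\label{sec_proof}

Put
\begin{equation}\label{eqn_z}
z\eqdef1-\frac1{ab}=-\frac{1-\alpha-\beta}{\alpha\beta},
\qquad\mbox{so that}\qquad
(ab)^Nz^n=(-1)^n\pref_{N,n},
\end{equation}
and define
\[
T(x)\eqdef\mat{1&1\\-xz&-x},\qquad
P\eqdef\mat{0&b\\1&-b},\qquad
Q\eqdef\mat{a&0\\-a&1}.
\]
Let $k,\ell\in\NI$, and write $x=\alpha^k$, $y=\beta^\ell$.
By~\eqref{eqn_powers} and $ab(1-z)=1$, we have
\begin{equation}\label{eqn_key}
PA_1^k=\mat{0&b\\x&-bx}=b\,T(x)\,Q,
\qquad
QA_0^\ell=\mat{a&0\\-ay&y}=a\,T(y)\,P.
\end{equation}
Using these two identities in turn, we move $P$ through the product $M(\bft)$
from left to right:
\begin{equation}\label{eqn_conjugation}
P\,M(\bft)=(ab)^N\,T(x_0)T(x_1)\cdots T(x_{2N-1})\,P,
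\end{equation}
where $x_{2i}\eqdef\alpha^{k_i}$ and $x_{2i+1}\eqdef\beta^{\ell_i}$.
Since $(1,1)P=(1,0)$ and $P(1,0)^{\mathsf T}=(0,1)^{\mathsf T}$, it follows
from~\eqref{eqn_gamma_def} that
\begin{equation}\label{eqn_W}
\gamma_{\bft}=(ab)^N\,W,\qquad\mbox{where}\qquad
W\eqdef\mat{1&1}T(x_0)\cdots T(x_{2N-1})\mat{0\\1}.
\end{equation}

We label rows and columns by $\tO,\tL$, and write out this product:
\[
W=\sum_{\bftau\in\{\tO,\tL\}^{2N}}\;\prod_{0\le j<2N}T(x_j)_{\tau_j,\tau_{j+1}},
\qquad\mbox{where}\quad\tau_{2N}\eqdef\tL.
\]
By the definition of $T$, each letter $\tau_j=\tL$ with $j<2N$ contributes
$-x_j$, and each occurrence of $\tL\tO$ contributes an additional $z$.
The appended letter $\tau_{2N}=\tL$ creates no such occurrence, and
$\lvert\bftau\rvert_{\tL\tO}\le N$ as occurrences cannot overlap. Thus
\begin{equation}\label{eqn_words}
W=\sum_{\bftau\in\{\tO,\tL\}^{2N}}
z^{\lvert\bftau\rvert_{\tL\tO}}(-1)^{\lvert\bftau\rvert_{\tL}}
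\alpha^{\bftau\cdot\teven}\beta^{\bftau\cdot\todd}
=\sum_{0\le n\le N}z^n\,\comp_{N,n}.
\end{equation}
Inserting this into~\eqref{eqn_W} and applying~\eqref{eqn_z}, we
obtain~\eqref{eqn_main}.\qed

\section{Further results}\label{sec_further}

We close with two by-products of the proof.

\subsection{Explicit computation of the components}
The value of $z$ played no role in the derivation of~\eqref{eqn_words}.
We may therefore regard $z$ as a third variable, and obtain all the
$\comp_{N,n}$ together as the coefficients of the polynomial $W$.
This takes $2N$ multiplications of a matrix by a vector, in place of a summation
over $4^N$ words.

\begin{example}
For $t=5=(\tL\tO\tL)_2$ we have $\bft=(1,1,1,\infty)$, and
\[
W=\mat{1&1}T(\alpha)T(\beta)T(\alpha)T(0)\mat{0\\1}
=(1-\alpha z)^2-\beta(1-\alpha)^2z.
\]
Hence $\comp_{2,0}=1$, $\comp_{2,1}=-2\alpha-\beta(1-\alpha)^2$, and
$\comp_{2,2}=\alpha^2$.
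\end{example}

\subsection{Cyclic words}
As $P$ is invertible, equation~\eqref{eqn_conjugation} determines the whole
matrix $M(\bft)$. For its trace we get the following variant of
Theorem~\ref{thm_main}.

\begin{corollary}
Let $N\ge1$ and $\bft\in\NI^{2N}$.
If the factors $\tL\tO$ in the definition of $\comp_{N,n}$ are counted
cyclically, that is, in the word $\tau_0\cdots\tau_{2N-1}\tau_0$, then the right
hand side of~\eqref{eqn_main} equals $\operatorname{tr}M(\bft)$.
\end{corollary}
\begin{proof}
By~\eqref{eqn_conjugation}, we have
$\operatorname{tr}M(\bft)=(ab)^N\operatorname{tr}\bigl(T(x_0)\cdots T(x_{2N-1})\bigr)$.
Write out the product as before, now with $\tau_{2N}\eqdef\tau_0$, and
apply~\eqref{eqn_z}.
\end{proof}

\end{document}
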